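# Classification of Non-Abelian Tensors with Consistent Field Strengths

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which finite systems of $p$-form potentials ($p\ge 1$) admit consistent non-Abelian field strengths. The ranks, the representations, the polynomial self-couplings and the gauge algebra are all arbitrary. Up to Stueckelberg pairs, the admissible systems are exactly those of neutral tensors with Chern-Simons terms for the Levi factor of the gauge algebra, shifted by invariant forms on its radical. For a semisimple algebra no pairs need be added, and we bring every consistent set of field strengths to a normal form. For other algebras finitely many pairs can remove an obstruction, so that every cocycle of degree at least three of a solvable algebra, and every 3-cocycle of any algebra, is realized. We also exhibit systems that no pairs can repair. This solves, up to quasi-isomorphism, the existence problem for adjustments of finite-dimensional $L_\infty$-algebras.

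## 1. Introduction

Giving a Yang-Mills charge to an antisymmetric tensor gauge field is an old difficulty [1][2][3]. For a $p$-form $B$ in a representation $\rho$, the transformation $\delta_\Lambda B=D\Lambda$ changes the obvious field strength by

$$\delta_\Lambda(DB)=F^I\rho_I\Lambda\ . \tag{1.1}$$

The kinetic term is then not invariant, and the divergence of the $B$-field equation becomes an unwanted constraint. No deformation of free massless tensors cures this [2].

Nishino and Rajpoot [3] avoided the difficulty for an adjoint tensor of any rank. They added a tower of lower-rank fields and Chern-Simons (CS) terms modeled on Scherk-Schwarz reduction [4]. This construction and its relatives [5][6] give particular solutions, linear in the tensors. The tensor hierarchies of gauged supergravity [7][8] allow other representations and non-linear terms. However, they start from an embedding tensor or a differential graded Lie algebra [9], and so give only sufficient conditions. It was observed within such models that charged tensors require Stueckelberg couplings [8].

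The general question has been posed in higher gauge theory, where a consistent choice of field strengths is called an adjustment [11]. For transgressive cocycles, the CS elements of [10] provide one. Gagliardo, Saemann and Tellez-Dominguez [12] found the condition that an adjustment must satisfy at any rank, and wrote it out up to rank three. They gave no existence criterion, and remarked that they knew of no algebra without an adjustment. The closest earlier result is that of Ludewig and Waldorf [13]: a central crossed module has an adjustment if and only if its class in $H^3$ comes from an invariant bilinear form. That theorem is limited to rank two, and uses a narrower definition than [12].

Two classical ideas point to a general answer. The first is Cartan's algebraic calculus of contractions and Lie derivatives [14], which turns out to be forced on any consistent set of Bianchi identities. The second is the discovery of Koszul and Hochschild [15] that Lie algebra cohomology classes vanishing on a Levi factor become trivial in a larger finite-dimensional module. It suggests that obstructions coming from the radical can be absorbed by finitely many extra fields.

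In this paper we combine these ideas with Sullivan's method of adjoining generators [16]. We obtain a necessary and sufficient condition valid for all ranks and all gauge algebras. The results are the statements (I) and (II) of section 3.

## 2. The Problem and Two Typical Examples

We work over the reals and omit the wedge symbol. The free graded-commutative algebra on $V$ is $\Lambda V$, and a superscript $+$ denotes the part of positive degree. The *length* of a monomial is its number of generators, and the *linear part* of a map is its part of length one. We write dg for 'differential graded'. A quasi-isomorphism is a map inducing an isomorphism on cohomology. All identities are required to hold in arbitrary space-time dimensions.

Let $V$ be spanned by finitely many potentials $a^\alpha$ of ranks $p_\alpha\ge1$. Their naïve field strengths are $da^\alpha-Q^\alpha(a)$, where the polynomials $Q^\alpha$ define a differential

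$$\delta a^\alpha\equiv Q^\alpha(a)\ ,\qquad \delta^2=0\ . \tag{2.1}$$

Thus $\mathcal A=(\Lambda V,\delta)$ is a free differential algebra (FDA) [16], or dually a finite-dimensional $L_\infty$-algebra in non-positive degrees.

Let $\mathcal W\equiv\Lambda(a,da)$, and let $\mathcal I$ be the ideal generated by the naïve field strengths, so that $\mathcal W/\mathcal I=\mathcal A$. A *completion* of $\mathcal A$ is a set of field strengths

$$G^\alpha\equiv da^\alpha-Q^\alpha(a)+\kappa^\alpha\ ,\qquad \kappa^\alpha\in\mathcal I\,\mathcal W^+\ , \tag{2.2}$$

whose Bianchi identities have the form

$$dG^\alpha=m^\alpha(G)+\sum_{p_\beta=1}a^\beta L_\beta{}^\alpha(G) \tag{2.3}$$

for some polynomials $m^\alpha$ and $L_\beta{}^\alpha$. This is the adjustment condition of [12, §2.2], where it is shown to be equivalent to the off-shell closure of the BRST algebra.

To see its meaning, let $i_\Lambda$ be the odd derivation with $i_\Lambda a^\alpha=\Lambda^\alpha$ and $i_\Lambda G^\alpha=0$. The gauge transformation $\delta_\Lambda\equiv d\,i_\Lambda+i_\Lambda d$ is

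$$\delta_\Lambda a^\alpha=d\Lambda^\alpha+i_\Lambda(Q^\alpha-\kappa^\alpha)\ ,\qquad \delta_\Lambda G^\alpha=\sum_{p_\beta=1}\Lambda^\beta L_\beta{}^\alpha(G)\ . \tag{2.4}$$

The tensorial parameters drop out of $\delta_\Lambda G$. Any lagrangian built from the $G$'s and invariant under the $L$'s therefore has all the symmetries (2.4), and its field equations are free of the problem caused by (1.1).

Equivalently, a completion is a free subalgebra $\mathcal R=\Lambda(G)$ of $\mathcal W$ with

$$\mathcal W=\Lambda V\otimes\mathcal R\ ,\qquad \mathcal R^+\subset\mathcal I\ ,\qquad d\mathcal R\subset\mathcal R+V^1\mathcal R\ . \tag{2.5}$$

Indeed, such an $\mathcal R^+$ generates $\mathcal I$, so $\mathcal R^+/(\mathcal R^+)^2=\mathcal I/\mathcal I\mathcal W^+$, and $\mathcal R$ has generators of the form (2.2). The conditions (2.5) are unchanged by polynomial redefinitions of the potentials.

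Every $L_\infty$-algebra is isomorphic to the direct sum of a minimal one and a linear contractible one [17]. We can thus choose the potentials so that

$$\mathcal A=\Lambda(A^I,u^a)\otimes\Lambda(w,w')\ ,\qquad \delta A^I=-\tfrac12f_{JK}{}^IA^JA^K\ ,\qquad\delta w=w'\ . \tag{2.6}$$

Here the $u^a$ have rank at least two, and $\delta u^a\in\Lambda(A,u)$ has no linear part. We call the first factor the *core*, and each $(w,w')$ a *Stueckelberg pair*. The constants $f_{JK}{}^I$ define the gauge algebra $\mathfrak g$, and $\Lambda(A)=\Lambda\mathfrak g^*$.

A map of FDAs whose linear part is a quasi-isomorphism induces a map of cores with invertible linear part, hence an isomorphism of cores. Adding a pair preserves the existence of a completion, since we can use $dw-w'$ and $dw'$ as its field strengths.

Our first example is the tower of [3]. Collect its fields into a form $B$ of total degree $r+1$ with values in $\Lambda\mathfrak g^*/\mathbb R$. Up to normalizations, its field strengths are

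$$G=(D+d_{\mathfrak g}-F^I\iota_I)B\ , \tag{2.7}$$

where $d_{\mathfrak g}$ and $\iota_I$ are the differential and the contractions on the adjoint indices. The operator in (2.7) squares to zero, which gives (2.3). The scalars of [3] can be dropped if the vectors are restricted to be $d_{\mathfrak g}$-closed. For $r=2$ and simple $\mathfrak g$, what remains is the adjoint case [5] of

$$H\equiv DC+B\ ,\qquad G\equiv DH=DB+F^I\rho_IC\ . \tag{2.8}$$

This makes sense for any rank and any representation $\rho$. The fields $C$ and $B$ form a Stueckelberg pair after a redefinition, so they do not belong to the core.

Our second example shows that pairs can nevertheless decide whether a completion exists. Let $\mathfrak g$ be Abelian, and take one 2-form with

$$\delta B=\tfrac16h_{IJK}A^IA^JA^K\ ,\qquad h\neq0\ . \tag{2.9}$$

The only available correction is $\kappa=\kappa_{IJ}A^IF^J$. It cannot cancel the term $-\frac12h_{IJK}F^IA^JA^K$ in $dG$, so there is no completion. Now add pairs $(C_I,B_I)$ of ranks one and two, and put

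$$N_I\equiv dC_I+B_I\ , \tag{2.10a}$$

$$H_I\equiv dB_I+\tfrac12h_{IJK}A^JF^K\ , \tag{2.10b}$$

$$G\equiv dB-\tfrac16h_{IJK}A^IA^JA^K+A^IN_I\ . \tag{2.10c}$$

The unwanted term cancels against part of $-A^IdN_I$, and we find

$$dN_I=H_I-\tfrac12h_{IJK}A^JF^K\ ,\qquad dH_I=0\ ,\qquad dG=F^IN_I-A^IH_I\ . \tag{2.11}$$

These identities have the form (2.3), although $h$ comes from no invariant bilinear form. So the obstruction of [13] does not persist under the definition of [12]. Moreover, the existence of a completion is not a property of the core alone. The natural general question is whether a completion exists after finitely many pairs are added.

## 3. Generalization to Arbitrary Ranks and Couplings

Fix a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$, with $\mathfrak s$ semisimple and $\mathfrak r$ the radical, and write $A=A_{\mathfrak s}+A_{\mathfrak r}$. The invariant polynomials of $\mathfrak s$ are freely generated by forms $c_i(F_{\mathfrak s})=d\,{\rm CS}_i$. The cocycles $\omega_i\equiv{\rm CS}_i|_{F=0}$, such as ${\rm tr}\,A_{\mathfrak s}^3$, have odd degrees $\ge3$ and freely generate $H(\mathfrak s)$ [14]. Let $\mathcal Z\subset\Lambda\mathfrak g^*$ be the dg subalgebra of $\mathfrak s$-invariant polynomials in $A_{\mathfrak r}$.

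A *standard system* is specified by two data. The first is a finite set of forms $x^a$ of degree $\ge3$ with Bianchi identities

$$dx^a=P^a(x,c)=\tau^{ai}c_i+(\text{products of two or more }x\text{'s and }c\text{'s})\ , \tag{3.1}$$

compatible with $d^2=0$ and $dc_i=0$. The second is a set of elements $\psi^a\in\mathcal Z$, of the same degrees as the $x^a$, such that

$$\delta\psi^a=P^a(\psi,0)\ . \tag{3.2}$$

On any algebra $\Lambda(a,da)$, let $\sigma$ be the odd derivation with $\sigma(da)=a$ and $\sigma a=0$. Put $\Sigma\equiv\sigma/\ell$ on terms of length $\ell\geq1$, so that $d\Sigma+\Sigma d=1$. As verified below, (3.1) is solved recursively by

$$c_i=dp_i\ ,\qquad x^a=du^a+\Sigma P^a(x,c)\ . \tag{3.3}$$

After substituting $p_i={\rm CS}_i$, the standard system is the FDA on $(A^I,u^a)$ defined by the flatness equations

$$F^I=0\ ,\qquad x^a=\psi^a(A)\ . \tag{3.4}$$

We can make this more explicit. Let $\mathcal I_0$ be the ideal generated by the elements $dp_i$ and $du^a+\tau^{ai}p_i$. They have length one, so $\Sigma$ maps $\mathcal I_0^2$ into $\mathcal I_0$ times forms of positive degree. By induction on the degree, $x^a-du^a-\tau^{ai}p_i$ lies in the latter space. Solving (3.4) degree by degree then gives

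$$\delta u^a=\psi^a-\tau^{ai}\omega_i+(\text{terms with a factor }\psi^b\text{ of lower degree})\ . \tag{3.5}$$

Every term has length at least three, so a standard system is its own core.

Our results are the following.

**(I)** *Let $\mathfrak g$ be arbitrary. An FDA has a completion after finitely many Stueckelberg pairs are added if and only if its core is isomorphic to a standard system. The ranks of the added fields need not exceed the highest rank in the core.*

**(II)** *Let $\mathfrak g$ be semisimple. An FDA has a completion, with no fields added, if and only if its core is isomorphic to one with*

$$\delta u^a=-\tau^{ai}\omega_i(A)\ . \tag{3.6}$$

*Moreover, invertible polynomial redefinitions of the potentials and field strengths bring every completion to a normal form. It consists of $F^I$, singlets (3.3), and copies of (2.8) of arbitrary ranks and representations. The redefinition of the potentials may involve their exterior derivatives. The same statements hold for reductive $\mathfrak g$, among completions on which $\mathfrak g$ acts completely reducibly.*

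In the last case, which covers all compact gauge groups, we take $\mathfrak s=\mathfrak g$ and $\mathfrak r=0$ throughout. In the rest of this section we prove (II) and the necessity in (I), in three steps.

*Step 1: The algebra of Bianchi identities.* Following Cartan [14], a $\mathfrak g$-*complex* is a complex with operators $\iota_I$ of degree $-1$ such that

$$\{\iota_I,\iota_J\}=0\ ,\qquad[\mathcal L_I,\iota_J]=f_{IJ}{}^K\iota_K\ ,\qquad\mathcal L_I\equiv\{d,\iota_I\}\ . \tag{3.7}$$

We also require each element to lie in a finite-dimensional $\mathcal L$-stable subspace. A $\mathfrak g$-*algebra* is a dg algebra of this kind in which the $\iota_I$ are derivations. Examples are $\Lambda\mathfrak g^*$ and the Weil algebra $W(\mathfrak g)=\Lambda(A,F)$, with $\iota_IA^J=\delta_I^J$ and $\iota_IF^J=0$. An element is *horizontal* if the $\iota$'s annihilate it, and *basic* if the $\mathcal L$'s do too.

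A *Bianchi algebra* is a dg algebra $\mathcal C=W(\mathfrak g)\otimes\Lambda T$ extending $W(\mathfrak g)$, together with a dg algebra map $\varphi:\mathcal C\to\Lambda\mathfrak g^*$ such that $\varphi(A)=A$ and $\varphi(F)=0$. The space $T$ is finite-dimensional and lies in degrees $\ge2$. We shift its elements so that $\varphi(T)=0$. The linear part $m_1:T\to T$ of $d$ is required to be injective in degree two. A *morphism* is a dg algebra map that fixes $W(\mathfrak g)$ and commutes with $\varphi$. We call $\mathcal C$ *equivariant* if it is a $\mathfrak g$-algebra extending $W(\mathfrak g)$ and $\varphi$ commutes with the $\iota_I$.

Every completion gives an equivariant Bianchi algebra. To confirm this, use the potentials (2.6), and write (2.3) as $d=m+a^\beta L_\beta$ on $\mathcal R$, with derivations $m$ and $L_\beta$. Expand $d^2=0$ in the potentials. The terms linear in the 2-forms $w'$ show that $L_\beta=0$ for the 1-forms $w$. The remaining terms give

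$$[L_I,L_J]=f_{IJ}{}^KL_K\ ,\qquad[L_I,m]=0\ ,\qquad m^2=-F^IL_I\ . \tag{3.8}$$

Hence $\mathcal C\equiv\Lambda\mathfrak g^*\otimes\mathcal R$ is closed under $d$, and $\iota_I\equiv\partial/\partial A^I$ satisfies (3.7). The map $\varphi$ sets the field strengths to zero, and $T$ is spanned by those other than $F^I$. The map $m_1$ is minus the linear part of $\delta$, so $H(T,m_1)$ corresponds to the tensors $u^a$ of the core.

Let $\rho_I:T\to T$ be induced by the linear part of $L_I$. The ideal of terms quadratic in $T$ or quadratic in $F$ is $m$-stable, and modulo this ideal $mt=m_1t+F^Ik_It$ for some linear maps $k_I$. The last equation of (3.8) becomes

$$\rho_I=-(m_1k_I+k_Im_1)\ . \tag{3.9}$$

Thus $\mathfrak g$ acts trivially on $H(T,m_1)$.

*Step 2: Recovery of the potentials.* Given a Bianchi algebra, introduce for each $t\in T$ a potential $\bar t$ of one lower degree, and let $\mathcal W=\Lambda(A,\bar t,dA,d\bar t\,)$. A *realization* is a dg algebra map $j:\mathcal C\to\mathcal W$ fixing $W(\mathfrak g)$, with

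$$j(t)=d\bar t+\Theta(t)\ ,\qquad\Theta(t)=\overline{m_1t}+(\text{length}\ge2)\ . \tag{3.10}$$

Then $(A,\bar t,F,j(t))$ freely generate $\mathcal W$, and $\mathcal A(\mathcal C)\equiv\mathcal W/(F,j(T))$ is an FDA with gauge algebra $\mathfrak g$. For the algebra of Step 1, eq. (2.2) is a realization with $\mathcal A(\mathcal C)=\mathcal A$.

A realization always exists. Define

$$j(t)\equiv d\bar t+\Sigma\,j(dt)\ . \tag{3.11}$$

The length-$\ell$ part of the right side involves only shorter parts of $j$, and the length-$\ell$ part of $j(m_1t)$, where $m_1t$ has higher degree than $t$. So (3.11) is a recursion in increasing length and, at fixed length, decreasing degree. The defect $e\equiv dj-jd$ is a derivation along $j$ that vanishes on $W(\mathfrak g)$ and obeys $e(t)=-\Sigma e(dt)$. The same induction gives $e=0$. The injectivity of $m_1$ was not used, so this argument also justifies (3.3).

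Next, let $f:\mathcal C\to\mathcal C'$ be a morphism, with arbitrary realizations $j$ and $j'$. The same recursion defines a dg algebra map $\Phi:\mathcal W\to\mathcal W'$ by

$$\Phi(A)\equiv A\ ,\qquad\Phi(\bar t\,)\equiv\Sigma\big(j'f(t)-\Phi\,\Theta(t)\big)\ . \tag{3.12}$$

The defect $e\equiv\Phi j-j'f$ obeys $e(t)=\Sigma e(dt)$ and $e(yz)=e(y)\,\Phi j(z)+j'f(y)\,e(z)$. It therefore vanishes, and $\Phi$ descends to a map $\mathcal A(\mathcal C)\to\mathcal A(\mathcal C')$. Modulo the $A$'s, its linear part is $\bar t\mapsto\overline{f_1t}$, where $f_1:T\to T'$ is induced by the linear part of $f$. We conclude:

**(a)** *If $f_1$ is a quasi-isomorphism, the cores of $\mathcal A(\mathcal C)$ and $\mathcal A(\mathcal C')$ are isomorphic by a map fixing the $A^I$. If $f_1$ is invertible, so is $\Phi$.*

Now suppose that $\mathcal C$ is equivariant, and let $\mathcal R$ be its horizontal subalgebra. The projector $\prod_I(1-A^I\iota_I)$ shows that $\mathcal C=\Lambda\mathfrak g^*\otimes\mathcal R$, and $\mathcal R\cong\mathcal C/(A)$ is free. We have $\varphi(\mathcal R^+)=0$, because the horizontal elements of $\Lambda\mathfrak g^*$ are constants. For $y\in\mathcal R$, both $\mathcal L_Iy$ and $dy-A^I\mathcal L_Iy$ are horizontal. These are the conditions (2.5), and so:

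**(b)** *If $\mathcal C$ is equivariant, $\mathcal A(\mathcal C)$ has a completion.*

In this language, a standard system is $\mathcal A(\mathcal C_{\rm st})$, where

$$\mathcal C_{\rm st}\equiv W(\mathfrak g)\otimes\Lambda X\ ,\qquad dx^a=P^a\big(x,c(F_{\mathfrak s})\big)\ ,\qquad\varphi(x^a)=\psi^a\ , \tag{3.13}$$

and $X$ is spanned by the $x^a$. This is a $\mathfrak g$-algebra with $\iota_Ix^a=0$, but $\varphi$ commutes with these $\iota_I$ only if $\psi=0$.

*Step 3: The normal form.* Let $\mathcal C$ come from a completion, and consider its $\mathfrak s$-horizontal subalgebra $\Lambda(A_{\mathfrak r})\otimes\mathcal R$. On it, $\hat m\equiv d-A_{\mathfrak s}\!\cdot\!\mathcal L$ is a derivation that commutes with $\mathfrak s$ and satisfies $\hat mF_{\mathfrak s}=0$ and $\hat m^2=-F_{\mathfrak s}\!\cdot\!\mathcal L$, as in (3.8).

By complete reducibility, we can choose the generators other than $F_{\mathfrak s}$ to span an $\mathfrak s$-module $\hat T$ containing $A_{\mathfrak r}$ and $F_{\mathfrak r}$. The linear part $\hat m_1$ maps $A_{\mathfrak r}$ to $F_{\mathfrak r}$, so $H(\hat T,\hat m_1)=H(T,m_1)$. Split $\hat T$ equivariantly as

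$$\hat T=X\oplus T_0\oplus\hat m_1T_0\ , \tag{3.14}$$

where $\hat m_1$ vanishes on $X$ and is injective on $T_0$. The space $X\cong H(T,m_1)$ lies in degrees $\ge3$, and consists of singlets by (3.9). For $y\in T_0$, replace the generator $\hat m_1y$ by $y'\equiv\hat my$. Since $\hat my'=-F_{\mathfrak s}\!\cdot\!\mathcal Ly$, the ideal $\mathfrak a$ generated by the $y$'s and $y'$'s is $\hat m$-stable.

For a basis $x^a$ of $X$, write

$$\hat mx^a=P^a+z^a\ ,\qquad P^a\in\Lambda(F_{\mathfrak s},X)\ ,\qquad z^a\in\mathfrak a\ . \tag{3.15}$$

Both terms are $\mathfrak s$-invariant and have length at least two. In particular, $P^a$ is a polynomial in $x$ and $c$ of the form (3.1).

We now remove the $z^a$. Let $\ell$ be the shortest length occurring in any of them, and let $z^a_\ell$ be the parts of that length. The $\mathfrak a$-component of $\hat mP^a$ has length greater than $\ell$. Therefore $\hat m^2x^a=0$ implies $\hat m_1z^a_\ell=0$, with $\hat m_1$ acting as a derivation.

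Let $\hat\sigma$ be the odd derivation sending $y'$ to $y$ and all other generators to zero. Then $\nu\equiv\{\hat m_1,\hat\sigma\}$ counts the $y$'s and $y'$'s, and is invertible on $\mathfrak a$. The $\mathfrak s$-invariant redefinition

$$x^a\ \to\ x^a-\hat\sigma\nu^{-1}z^a_\ell \tag{3.16}$$

cancels $z^a_\ell$, and otherwise produces only terms in $\mathfrak a$ of length greater than $\ell$. Lengths are bounded in each degree, so finitely many such steps give $z^a=0$.

The $x^a$ are now $\mathfrak s$-basic and satisfy (3.1). Their images $\psi^a\equiv\varphi(x^a)$ are $\mathfrak s$-basic in $\Lambda\mathfrak g^*$, so they lie in $\mathcal Z$, and they satisfy (3.2). We have obtained a morphism $\mathcal C_{\rm st}\to\mathcal C$ whose linear part is a quasi-isomorphism. By (a), the core is standard. Adding pairs does not change the core, so the necessity in (I) follows.

For $\mathfrak s=\mathfrak g$ we have $\mathcal Z=\mathbb R$ and $\psi=0$, and (3.5) reduces to (3.6). Conversely, (3.6) arises from $dx^a=\tau^{ai}c_i$ with $\psi=0$. In that case $\mathcal C_{\rm st}$ is equivariant, and (b) gives a completion, which extends to any pairs present.

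Finally, for $\mathfrak s=\mathfrak g$ we have shown that $\mathcal C$ is freely generated over $W(\mathfrak g)$ by $x$, $y$ and $y'=Dy$. One realization is (3.3) together with $y=DC+B$. Applying (a) to the identity map of $\mathcal C$ gives an invertible $\Phi$ relating it to the original realization. This completes the proof of (II).

The spectrum is now easy to read off. Take a positive invariant kinetic term quadratic in the field strengths, with $T$ chosen orthogonal to the $F^I$. The singular value decomposition of $m_1$ splits the free tensor lagrangian into blocks

$$-\tfrac12|du|^2\qquad\text{and}\qquad-\tfrac12|dB|^2-\tfrac12|dC+\mu B|^2\quad(\mu>0)\ . \tag{3.17}$$

Blocks of the first kind correspond to $H(T,m_1)$, and are neutral. Hence every charged tensor is massive, whatever its rank and non-linear couplings.

## 4. Construction for Arbitrary Gauge Groups

It remains to prove the sufficiency in (I). Let a standard system be given, with highest rank $n\geq 2$, so that $X$ lies in degrees $3,\dots,n+1$. By (a) and (b), it is enough to find an equivariant Bianchi algebra $\mathcal C$, with generators of degree at most $n+1$, and a morphism $\mathcal C\to\mathcal C_{\rm st}$ whose linear part is a quasi-isomorphism. We first make $\psi(A)$ gauge invariant by means of auxiliary scalars, and then replace the scalars by finitely many forms.

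*Step 4: Auxiliary scalars.* Let $\mathcal G=\Gamma\rtimes S$ be the simply connected group of $\mathfrak g$, where $\Gamma\cong\mathcal G/S$ has the Lie algebra $\mathfrak r$. The ideal $\mathfrak n\equiv[\mathfrak g,\mathfrak r]$ acts nilpotently in every finite-dimensional representation [18]. If $e_1,\dots,e_b$ is a basis of a complement of $\mathfrak n$ in $\mathfrak r$, then

$$\gamma=e^{\xi}\,\eta(\theta)\ ,\qquad\eta(\theta)\equiv e^{\theta_1e_1}\cdots e^{\theta_be_b}\ ,\qquad\xi\in\mathfrak n\ , \tag{4.1}$$

defines global coordinates on $\Gamma$. Let $\mathcal E$ be the algebra of real functions that are polynomial in $\xi$ and exponential-polynomial in $\theta$, with complex exponents allowed.

Call a function *finite* if its $\mathcal G$-translates span a finite-dimensional space. We claim that $\mathcal E$ consists exactly of the finite functions on $\mathcal G/S$. A finite function is a matrix element of a finite-dimensional representation, and so lies in $\mathcal E$ by (4.1).

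Conversely, the maps $g=\gamma s\mapsto\theta$ and $g\mapsto s$ are homomorphisms. Exponential-polynomials in $\theta$ are therefore finite. Take a faithful representation $\pi$ of $\mathfrak g$, which exists by Ado's theorem [18]. The entries of $\pi(e^\xi)=\pi(g)\pi(s)^{-1}\pi(\eta)^{-1}$ are finite. So are those of $\pi(\xi)$, because the logarithm of a unipotent matrix is a polynomial in it. This proves the claim.

It follows that $\Omega\equiv\mathcal E[d\xi,d\theta]$ is a $\mathfrak g$-algebra, where $v\in\mathfrak g$ acts by the vector field $\gamma\mapsto-v\gamma+\gamma v_{\mathfrak s}$. Polynomials and exponential-polynomials in one variable have primitives of the same kind, so the Künneth formula gives

$$H(\Omega)=\mathbb R\ . \tag{4.2}$$

The dressed connection

$$A^\gamma\equiv\gamma^{-1}A\gamma+\gamma^{-1}d\gamma \tag{4.3}$$

has components in $\Omega\otimes\Lambda\mathfrak g^*$. It is flat there, and satisfies $\iota_vA^\gamma=v_{\mathfrak s}$. The substitution $A\to A^\gamma$ is thus a dg algebra map, and it sends $\mathcal Z$ to $\mathfrak g$-basic elements. By (3.2), we get a surjective map of $\mathfrak g$-algebras

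$$\tilde\varphi:\ \Omega\otimes\mathcal C_{\rm st}\to\Omega\otimes\Lambda\mathfrak g^*\ ,\qquad A\mapsto A\ ,\quad F\mapsto0\ ,\quad x^a\mapsto\psi^a(A^\gamma)\ , \tag{4.4}$$

which is the identity on $\Omega$. Its kernel $\mathcal K_{\mathcal B}$ lies in degrees $\ge2$. Define

$$\mathcal B\equiv\tilde\varphi^{-1}(1\otimes\Lambda\mathfrak g^*)\ . \tag{4.5}$$

This is a $\mathfrak g$-algebra containing $W(\mathfrak g)$. The quotient of $\Omega\otimes\mathcal C_{\rm st}$ by $\mathcal B$ is $(\Omega/\mathbb R)\otimes\Lambda\mathfrak g^*$, which is acyclic by (4.2). Setting $\gamma=1$ and $d\gamma=0$ therefore gives a quasi-isomorphism

$$\epsilon:\ \mathcal B\to\mathcal C_{\rm st}\ ,\qquad\varphi\,\epsilon=\tilde\varphi\ , \tag{4.6}$$

which fixes $W(\mathfrak g)$.

*Step 5: Reduction to finitely many forms.* We now replace $\mathcal B$ by a finitely generated free algebra. For a chain map $f:\mathcal C\to\mathcal B$, we use the cone

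$${\rm Cone}(f)^q\equiv\mathcal B^q\oplus\mathcal C^{q+1}\ ,\qquad\partial(b,c)\equiv(db-fc,\,-dc)\ . \tag{4.7}$$

If $f$ commutes with the $\iota_I$, this is a $\mathfrak g$-complex with $\iota_I(b,c)\equiv(\iota_Ib,-\iota_Ic)$.

We also use an elementary fact. If pairs $(w,dw)$ are among the generators of a finitely generated free dg algebra with generators of positive degree, then dividing by them is a quasi-isomorphism. To see this, filter by the number of factors $w$ and $dw$. The associated graded complex is the quotient tensored with $\Lambda(w,dw)$, whose cohomology is $\mathbb R$. In particular, we may divide by $A$ and $dA$ without changing cohomology.

For $k=2,\dots,n+1$ we construct $\mathfrak g$-algebras $\mathcal C_k=W(\mathfrak g)\otimes\Lambda T_k$, with $T_k$ finite-dimensional in degrees $2,\dots,k$. They come with maps of $\mathfrak g$-algebras $f_{(k)}:\mathcal C_k\to\mathcal B$ fixing $W(\mathfrak g)$, such that

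$$H^q\big({\rm Cone}(f_{(k)})\big)=0\qquad(q\le k)\ . \tag{4.8}$$

We start with $\mathcal C_2=W(\mathfrak g)$. It satisfies (4.8), because $H(\mathcal B)=H(\Lambda X)$ vanishes in degrees one and two.

Suppose that $\mathcal C=\mathcal C_{k-1}$ and $f=f_{(k-1)}$ are given. Let $\mathcal K_{\mathcal C}$ be the kernel of $\tilde\varphi f$, and let $M$ be the cone of $f:\mathcal K_{\mathcal C}\to\mathcal K_{\mathcal B}$. It is a $\mathfrak g$-complex in degrees $\ge1$. It has the same cohomology as ${\rm Cone}(f)$, since $f$ induces the identity on the quotients $\Lambda\mathfrak g^*$. Thus $H^q(M)=0$ for $q<k$, and $H^k(M)$ is finite-dimensional.

We select a finite-dimensional $\mathfrak g$-subcomplex $E\subset M$, working downwards from degree $k$. Let $E^k$ be the $\mathfrak g$-module generated by cocycles representing a basis of $H^k(M)$. Given $E^q$, choose primitives for a basis of $E^q\cap\partial M$. Let $E^{q-1}$ be the $\mathfrak g$-module generated by these primitives and by the spaces $\iota_IE^q$.

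Each $E^q$ is finite-dimensional. The relation $\partial\iota_I=\mathcal L_I-\iota_I\partial$ shows inductively that $\partial E^{q-1}\subset E^q$, and hence $\partial E^{q-1}=E^q\cap\partial M$. Consequently,

$$H^k(E)=H^k(M)\ ,\qquad H^q(E)=0\quad(q\ne k)\ . \tag{4.9}$$

Adjoin a generator $\hat e$ for each $e=(b,c)\in E$, linearly in $e$. On $\mathcal C'\equiv\mathcal C\otimes\Lambda E$, define

$$d\hat e\equiv\widehat{\partial e}+c\ ,\qquad\iota_I\hat e\equiv\widehat{\iota_Ie}\ ,\qquad f'(\hat e)\equiv b\ . \tag{4.10}$$

By (4.7), we have $d^2=0$ and $\{d,\iota_I\}\hat e=\widehat{\mathcal L_Ie}$, and $f'$ extends $f$ to a map of $\mathfrak g$-algebras.

Filter $\mathcal C'/\mathcal C$ by the number of new generators. The associated graded complex has the cohomology $H(\mathcal C)\otimes\Lambda^{\ge1}H(E)$. Here $H^0(\mathcal C)=\mathbb R$ and $H^1(\mathcal C)=0$, because $T_{k-1}$ starts in degree two. In degrees up to $k+1$, the cohomology of $\mathcal C'/\mathcal C$ is therefore just $H^k(E)$. By (4.9) and (4.10), it maps isomorphically onto $H^k({\rm Cone}(f))$. The long exact sequence

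$$\cdots\to H^q(\mathcal C'/\mathcal C)\to H^q\big({\rm Cone}(f)\big)\to H^q\big({\rm Cone}(f')\big)\to H^{q+1}(\mathcal C'/\mathcal C)\to\cdots \tag{4.11}$$

now gives (4.8) for $f'$.

The generators from $E^1$ would correspond to scalar potentials, and must be removed. Since $\partial$ is injective on $E^1$, the elements $\hat e$ and $d\hat e$ for $e$ in a basis of $E^1$ belong to a set of free generators. The ideal they generate is stable under $d$ and $\iota_I$, because $\iota_I\hat e=0$ and $\iota_Id\hat e=\widehat{\mathcal L_Ie}$. It is annihilated by $f'$, because $\mathcal K_{\mathcal B}$ vanishes in degree one. The quotient has the same cohomology as $\mathcal C'$, and is the required $\mathcal C_k$.

*Step 6: End of the proof.* Take $\mathcal C=\mathcal C_{n+1}$, $T=T_{n+1}$ and $\varphi=\tilde\varphi f_{(n+1)}$. Dividing $\epsilon f_{(n+1)}$ by $A$ and $dA$ gives a map $\chi:\Lambda T\to\Lambda X$, whose cone has no cohomology in degrees $\le n+1$. We claim that its linear part $\chi_1$ is a quasi-isomorphism.

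Suppose not, and let $q$ be the lowest degree in which ${\rm Cone}(\chi_1)$ has cohomology. Then $q\le n+1$, since $T$ and $X$ vanish above that degree. The map $H(\chi_1)$ is bijective below degree $q$ and injective in degree $q$. All generators have degree at least two, so for $\ell\ge2$ the map $\Lambda^\ell H(\chi_1)$ is bijective up to degree $q+1$ and injective in degree $q+2$. The cones of these maps have no cohomology up to degree $q+1$. Filtering by length then gives

$$H^q\big({\rm Cone}(\chi)\big)=H^q\big({\rm Cone}(\chi_1)\big)\neq0\ , \tag{4.12}$$

which is a contradiction.

Hence $H(T,m_1)\cong X$, and in particular $m_1$ is injective in degree two. So $\mathcal C$ is an equivariant Bianchi algebra, and $\epsilon f_{(n+1)}$ is the desired morphism. By (a) and (b), $\mathcal A(\mathcal C)$ has a completion, and consists of the given core and finitely many pairs of ranks at most $n$. This completes the proof of (I).

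The criterion is especially simple when all tensors in the core have the same rank $p$. The most general such core is

$$\delta u^a=h^a(A)-A^I(\rho_I)^a{}_bu^b\ . \tag{4.13}$$

An isomorphism fixing the $A^I$ can only mix the $u^a$ linearly and shift them by polynomials in $A$. By (3.5), a completion exists after adding pairs if and only if

$$\rho_I=0\qquad\text{and}\qquad[h^a]\in{\rm span}\,[\omega_i]\oplus H(\mathcal Z)\ . \tag{4.14}$$

This can be checked with the Hochschild-Serre decomposition $H(\mathfrak g)=\Lambda(\omega_i)\otimes H(\mathcal Z)$ [19].

For $p=2$ the second condition is empty, because the $\omega_i$ have degree at least three. Thus *a finite-dimensional Lie 2-algebra is quasi-isomorphic to one with an adjustment if and only if $\mathfrak g$ acts trivially on the tensors of its core.* For solvable $\mathfrak g$ the second condition is empty at every rank, because $\mathcal Z=\Lambda\mathfrak g^*$. Example (2.10) is an instance of both statements.

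Non-linear cores occur as well. The Bianchi identities $dx_4=0$ and $dx_7=x_4^2$ give

$$\delta u_3=\psi_4\ ,\qquad\delta u_6=\psi_7-u_3\psi_4\ , \tag{4.15}$$

where the subscripts denote ranks. This can be completed for any $\psi_4,\psi_7\in\mathcal Z$ with $\delta\psi_4=0$ and $\delta\psi_7=\psi_4^2$.

On the other hand, no finite set of pairs allows a completion of any of the following:

$$\delta u_3=({\rm tr}\,A^3)\,A'\ ,\qquad\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak u(1)\ , \tag{4.16a}$$

$$\delta u_5=({\rm tr}\,A^3)({\rm tr}\,A'^3)\ ,\qquad\mathfrak g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)\ , \tag{4.16b}$$

$$\delta u_2=0\ ,\quad\delta u_3=u_2u_2\ ,\qquad\mathfrak g\ \text{arbitrary}\ . \tag{4.16c}$$

Here $A$ and $A'$ gauge the two summands. The first two cores violate (4.14). The third has a quadratic term in $\delta u$, which is absent from (3.5) and cannot be removed by an isomorphism of cores. All the tensors in (4.16) are neutral, so these obstructions are independent of the one in (1.1).

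## 5. Concluding Remarks

We have found all finite systems of tensor potentials that admit consistent field strengths once Stueckelberg pairs are allowed. The Levi factor and the radical play opposite roles. The Levi factor enters only through the CS forms of its invariant polynomials, while the radical may enter through any invariant solution of (3.2).

For compact gauge groups, statement (II) also lists the field strengths themselves. The tower of [3] without its scalars, and every non-linear hierarchy satisfying (2.3), is a field redefinition of massive charged pairs (2.8) and singlets (3.3). The identities (3.1) are of the type used for flux quantization in [20]. Here they are derived from gauge consistency.

Our results are local, and concern exterior polynomials in potentials of positive rank. They do not cover scalar potentials, scalar-dependent structure constants, or gauge transformations involving the metric as in [1]. For non-compact groups we have constructed the field strengths and their gauge symmetry, but a positive invariant kinetic term need not exist. For non-semisimple algebras we have not determined the smallest set of pairs that suffices. That question, and the extension to Lie superalgebras, remain open.
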